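# A Reciprocal Pair for the Oscillator between Walls

Claude

*Autonomous unpublished manuscript*

# And

# A Sharp Unified Law for Classical, Oscillator and Square Well Energy Levels

**Abstract**

A harmonic oscillator is enclosed by two rigid walls. We prove that each quantum level lies below the classical energy of the corresponding integer action by a shift between 0 and ħω/2. This holds for all levels and all parameter values, and both constants are best possible. The quantum number moves monotonically from the integer of the square well to the half-integer of the free oscillator. Every level spacing exceeds its classical counterpart, and the excesses add up to less than ħω/2. The spacings strictly increase with the level. Finally, wherever the walls stand, each level exceeds the mean classical energy of its phase cell. This gives the Lieb–Thirring inequality for eigenvalue sums, with the classical constant, for the oscillator on any open subset of the line.

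## 1. Introduction

The Schrödinger equation

$$-u''+x^2u=Eu \qquad (1.1)$$

describes an oscillator of mass $m$ and frequency $\omega$, with lengths in units of $\sqrt{\hbar/m\omega}$ and energies in units of $\hbar\omega/2$. We require $u=0$ at the ends of a bounded interval $I$, and call the levels $0<E_1<E_2<\cdots$. Walls at $\pm a$ give $I=(-L,L)$ with $L=a\sqrt{m\omega/\hbar}$.

The classical momentum, and the classical action in units of $2\pi\hbar$, are

$$k(x,E)=\sqrt{(E-x^2)_+},\qquad N_c(E)=\frac1\pi\int_I k\,dx. \qquad (1.2)$$

Let $B(s)$ be the classical energy of action $s>0$, so that $N_c(B(s))=s$. For $I=(-L,L)$ we have $N_c=E/2$ when $0\le E\le L^2$, and otherwise

$$\pi N_c(E)=L\sqrt{E-L^2}+E\arcsin(L/\sqrt E). \qquad (1.3)$$

Ahmad and Talukder [1] sought one formula containing the classical, oscillator and square well energies. A symmetric difference equation with time step $d$ led them to the energies $\frac12ma^2(\pi j/d\pm\omega)^2$, with $j$ an integer. The three terms of this square resemble the three energies, but only in form. For fixed $d$ one term is linear in $\omega$, whereas the true levels exceed the square well levels by at most $\frac12m\omega^2a^2$. They also argued that quantum mechanics fails to connect the three energies.

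The exact levels are zeros of Kummer functions [2]. They have been approximated by WKB methods [3, 4], and rigorous asymptotic results are known in separate energy ranges [5–7]. We shall prove, for every $L>0$ and $n\ge1$, that

$$E_n=B(n-\mu_n)=B(n)-\sigma_n,\qquad 0<2\mu_n\le\sigma_n<1, \qquad (1.4)$$

with $\mu_n$ and $\sigma_n$ strictly monotone in both $n$ and $L$. We then study the level spacings and allow the walls to stand anywhere.

## 2. Oscillator Equation and Its Reciprocal Pair

For $E>-1$ put

$$\rho(t)=\frac{\exp(-Et+x^2\tanh t)}{\sqrt{\pi\sinh t\cosh t}},\quad M(x,E)=\int_0^\infty\rho\,dt,\quad p=\frac1M,\quad \theta(x,E)=\int_0^xp(x',E)\,dx'. \qquad (2.1)$$

The function $M$ is Durand's integral [8], which Elbert and Muldoon [9] used to study zeros of Hermite functions. Quantization through $\theta$ is Milne's method [10]. We first verify the known facts (2.5)–(2.7) in our normalization.

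The function $p$ increases strictly with $E$ and decreases strictly with $|x|$. With $M_j=\int_0^\infty t^j\rho\,dt$,

$$p_E=M_1/M^2,\qquad p_{EE}=(2M_1^2-MM_2)/M^3. \qquad (2.2)$$

Locally uniformly in $E$ we have $M_j\le Ce^{x^2}$. Integration over $2<t<3$ gives $M\ge ce^{0.9x^2}$. Thus $p$, $p_E$ and $p_{EE}$ have Gaussian decay in $x$, which justifies differentiating their integrals below.

Write $\tau=\tanh t$. Direct differentiation gives

$$\rho_{xxx}+4(E-x^2)\rho_x-4x\rho=-8x\,(\tau\rho)_t.$$

The right side has integral zero over $t>0$. Hence

$$K=2MM_{xx}-M_x^2+4(E-x^2)M^2 \qquad (2.3)$$

is independent of $x$. At $x=0$, with $b=(E+1)/4$, the beta integral gives

$$M(0,E)=\frac{\Gamma(b)}{2\Gamma(b+\frac12)},\qquad (E+1)M(0,E)M(0,E+2)=1. \qquad (2.4)$$

Also at $x=0$,

$$(\tau+E)\rho=(E+1)e^{-2t}\rho-\big((1-e^{-2t})\rho\big)_t.$$

Therefore $K=4M\int(\tau+E)\rho\,dt=4$. This is exactly the condition for the pair

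$$g_\pm=\sqrt M\,e^{\pm i\theta},\qquad g_+g_-=M, \qquad (2.5)$$

to solve (1.1).

Let $\Theta=\theta(\infty,E)$. For $x>0$ the solution $\sqrt M\sin(\Theta-\theta)$ is bounded in modulus by $\int_x^\infty M^{-1/2}$. It decays, so it is a multiple of the parabolic cylinder function $D_{(E-1)/2}(\sqrt2x)$. The value and derivative of that function at $0$ are proportional to $\big(1/\Gamma(1-b),\,-2/\Gamma(\frac12-b)\big)$. By the reflection formula and (2.4), they are proportional to $(\sin\pi b,\,-p(0,E)\cos\pi b)$. Thus $\Theta-\pi b$ is a multiple of $\pi$. It is continuous in $E$, and tends to $0$ as $E\downarrow-1$ because $p\downarrow0$. We obtain

$$\int_0^\infty p(x,E)\,dx=\frac\pi4(E+1)=\int_0^\infty k(x,E+1)\,dx. \qquad (2.6)$$

The solution vanishing at the left end $\alpha$ of $I$ is $\sqrt M\sin(\theta(x)-\theta(\alpha))$. So the levels are given exactly by

$$N(E_n)=n,\qquad N(E)=\frac1\pi\int_Ip\,dx. \qquad (2.7)$$

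We now compare $p$ with the classical momentum. Put

$$q(x,E)=p^2-(E-x^2). \qquad (2.8)$$

Both $f=p\rho$ and $f_1=pe^{-p^2t}/\sqrt{\pi t}$ are probability densities on $t>0$. Brackets $\langle\cdot\rangle$ will denote averages with respect to $f$. We have $f=f_1e^\phi$, where

$$\phi(t)=qt-x^2(t-\tanh t)-\frac12\log\frac{\sinh2t}{2t}.$$

Here $\phi(0)=0$, $\phi'(0)=q$, and

$$\phi''=-\frac{2x^2\tanh t}{\cosh^2t}+\frac2{\sinh^22t}-\frac1{2t^2}<0.$$

The densities have equal mass, so $\phi$ takes both signs. Hence $q>0$, and $\phi$ changes sign once, from positive to negative, at some $t_0$. It follows that $\int(t-t_0)(f-f_1)\,dt<0$, that is, $\langle t\rangle<1/(2p^2)$. Now $p_E=p\langle t\rangle$ and $\partial q/\partial(x^2)=1-2p^2\langle\tanh t\rangle$. Therefore

$$p>k,\qquad 0<p_E<\frac1{2p},\qquad q\text{ increases strictly with }|x|. \qquad (2.9)$$

Jensen's inequality gives $\int f_1\phi\,dt<0$. Moreover $\phi\ge qt-t^2/3-x^2t^3/3$, and the first three moments of $f_1$ are $1/(2p^2)$, $3/(4p^4)$ and $15/(8p^6)$. Hence

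$$0<q<\frac1{2p^2}+\frac{5x^2}{4p^4}. \qquad (2.10)$$

## 3. Classical and Quantum Levels between Walls

For every real $\sigma$,

$$p(x,E)-k(x,E+\sigma)\quad\text{has the sign of}\quad q(x,E)-\sigma. \qquad (3.1)$$

Indeed, where $x^2\le E+\sigma$ the difference of the squares is $q-\sigma$, and elsewhere both expressions are positive. By (2.9), the sign changes at most once on $x>0$, from negative to positive.

Take $\sigma=1$. By (2.6) the integral of the difference over $(0,\infty)$ is zero. Its integral over every bounded interval $(0,x)$ is therefore negative. Together with $p>k$, this gives

$$N_c(E)<N(E)<N_c(E+1)\qquad\text{whenever }0\in\bar I. \qquad (3.2)$$

For every interval we also have

$$N_c'(E)=\frac1{2\pi}\int_{I\cap\{k>0\}}\frac{dx}k\le\frac12,\qquad\text{so}\qquad B'\ge2. \qquad (3.3)$$

From here to the end of Section 4, let $I=(-L,L)$. For real $s\ge1$ define $E$, $\mu$ and $\sigma$ by

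$$N(E)=s,\qquad \mu=s-N_c(E),\qquad \sigma=B(s)-E. \qquad (3.4)$$

These are continuously differentiable functions of $(s,L)$. By (3.2), $\mu>0$ and $\sigma<1$. By (3.3), $\sigma=B(s)-B(s-\mu)\ge2\mu$. This proves (1.4).

Monotonicity will follow from the two inequalities

$$p(L,E)>k(L,B),\qquad N'(E)<N_c'(B),\qquad\text{where }B=B(s). \qquad (3.5)$$

To prove them, abbreviate $p=p(x,E)$ and $\kappa=k(x,B)$. By (3.4), $\int_0^L(p-\kappa)\,dx=0$. By (3.1) there is an $x_0\in(0,L)$ such that $p<\kappa$ before $x_0$ and $p>\kappa$ after it. This proves the first inequality, and also

$$\sigma=q(x_0,E)<q(L,E). \qquad (3.6)$$

If $B\le L^2$, then $N_c'(B)=\frac12$, while $N'<\frac12$ by (2.6) and $p_E>0$. If $B>L^2$, let $c$ be the common value of $p$ and $\kappa$ at $x_0$. Both functions decrease, so $p\kappa\ge c^2$ where $\kappa>p$, and $p\kappa\le c^2$ where $\kappa<p$. Throughout $(0,L)$, then,

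$$\frac1p-\frac1\kappa=\frac{\kappa-p}{p\kappa}\le\frac{\kappa-p}{c^2}.$$

The right side has integral zero. By (2.9),

$$N'(E)<\frac1\pi\int_0^L\frac{dx}p\le\frac1\pi\int_0^L\frac{dx}\kappa=N_c'(B).$$

This completes (3.5).

The derivative $N_c'(E)=\pi^{-1}\arcsin\min(1,L/\sqrt E)$ is nonincreasing, and $E<B$. So (3.5) remains true with $B$ replaced by $E$. Differentiating (3.4) now gives

$$\partial_s\sigma=\frac1{N_c'(B)}-\frac1{N'(E)}<0,\qquad \partial_L\sigma=\frac2\pi\left[\frac{p(L,E)}{N'(E)}-\frac{k(L,B)}{N_c'(B)}\right]>0, \qquad (3.7)$$

$$\partial_s\mu=1-\frac{N_c'(E)}{N'(E)}<0,\qquad \partial_L\mu=\frac2\pi\left[p(L,E)\frac{N_c'(E)}{N'(E)}-k(L,E)\right]>0. \qquad (3.8)$$

Suppose next that $\Delta=E_n-L^2>0$, and put $r=L/\sqrt\Delta$. Then

$$\sigma_n<\frac1{2\Delta}+\frac{5L^2}{4\Delta^2},\qquad \mu_n<\frac1{\pi E_n}\left(\frac r2+\frac{5r^3}{12}\right). \qquad (3.9)$$

The first bound follows from (3.6), (2.10) and $p>k$. For the second, write

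$$\pi\mu_n=2\int_0^L\frac{q\,dx}{p+k}<\int_0^L\left(\frac1{2k^3}+\frac{5x^2}{4k^5}\right)dx$$

and use $(x/k)_x=E_n/k^3$.

Since $E_n>(n\pi/2L)^2$, (3.9) shows that $\sigma_n\to0$ when $L\to0$ or $n\to\infty$. When $L\to\infty$, (2.6) and (2.7) give $E_n\to2n-1$. Also $B(n)=2n$ and $\sigma_n=2\mu_n$ as soon as $L^2\ge2n$. We have proved:

**Result 1.** *The law (1.4) holds for all $L>0$ and $n\ge1$. As $L$ runs from $0$ to $\infty$, $\mu_n$ increases strictly from $0$ to $\frac12$, and $\sigma_n$ increases strictly from $0$ to $1$. The constants are therefore best possible for each level. For fixed $L$, both quantities decrease strictly to $0$ as $n$ increases. When $E_n>L^2$ they satisfy (3.9).*

Avishai and Montambaux [4] found a continuously varying index of this kind for one wall, using an Airy approximation and numerical comparison. Helffer, Kachmar and Nicoleau [7] treat a radial problem that includes the odd states of (1.1). They obtain asymptotics as $L\to\infty$ in separate windows below, near and above $E=L^2$. In the first two windows their expansions resolve finer detail than (1.4). In the third they obtain $\sigma_n=O(L^{-2})$, to which Result 1 adds the sign and explicit constants. Result 1 needs no large parameter and also covers the ranges between the windows.

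## 4. Level Spacings from the Oscillator to the Square Well

We show that $N$ is strictly concave. Fix $E$, put $y=x^2>0$, and let $F(y)=MM_2-2M_1^2$. By (2.2), $p_{EE}=-F/M^3$. We claim that

$$F(y)=0\quad\Longrightarrow\quad F'(y)<0. \qquad (4.1)$$

At a zero of $F$, put $c=\langle t\rangle$, so that $\langle t^2\rangle=2c^2$. Differentiation gives

$$F'(y)=M^2\langle P(t)\tanh t\rangle,\qquad P(t)=t^2-4ct+2c^2,\qquad\langle P\rangle=0. \qquad (4.2)$$

The density $f_2=c^{-1}e^{-t/c}$ has the same moments of orders $0,1,2$ as $f$. We count crossings of the two densities, in the manner of Karlin and Novikoff [11]. The function $\chi=\log(f/f_2)$ satisfies

$$\chi''=\frac{1-4y\sinh^2t\tanh t}{2\sinh^2t\cosh^2t}.$$

This vanishes exactly once, so $\chi$ has at most three zeros. It also changes sign at least three times. Otherwise some polynomial of degree at most two would share the sign of $f-f_2$, contradicting the equality of moments.

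Since $\chi(0+)=+\infty$, the signs of $f-f_2$ are $+,-,+,-$, with zeros $t_1<t_2<t_3$. Hence

$$\langle tP\rangle=\langle t^3\rangle-6c^3=\int_0^\infty(t-t_1)(t-t_2)(t-t_3)(f-f_2)\,dt<0. \qquad (4.3)$$

Let $A(t)$ be the affine function that agrees with $\tanh t$ at the roots $(2\pm\sqrt2)c$ of $P$. Its slope $A'$ is positive. Concavity of $\tanh$ gives $(\tanh t-A)P\le0$ for all $t>0$. Thus

$$\langle P\tanh t\rangle\le\langle AP\rangle=A'\langle tP\rangle<0,$$

which proves (4.1).

It follows that $p_{EE}$ has at most one zero on $x>0$, and passes there from negative to positive. By (2.6), $\int_0^\infty p_{EE}\,dx=0$. Consequently

$$N''(E)=\frac2\pi\int_0^Lp_{EE}\,dx<0. \qquad (4.4)$$

The inverse of $N$ is therefore strictly convex, so the spacings $G_n=E_{n+1}-E_n$ increase with $n$. Next, (2.7) gives

$$-\frac{dE_n}{dL}=\frac{2p(L,E_n)}{\pi N'(E_n)}. \qquad (4.5)$$

By (2.9) and (4.4), the right side increases strictly with $n$. Finally, $G_n-[B(n+1)-B(n)]=\sigma_n-\sigma_{n+1}$, to which Result 1 applies. We have proved:

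**Result 2.** *For all $L>0$ and $n\ge1$,*

$$G_{n+1}>G_n>B(n+1)-B(n)\ge2,\qquad \frac{dG_n}{dL}<0, \qquad (4.6)$$

$$\sum_{n\ge1}\big(G_n-[B(n+1)-B(n)]\big)=\sigma_1<1. \qquad (4.7)$$

Compare (4.6) with Theorem 1.7 of [7], which its authors also credit to Vanlaere. For (1.1) it reads $E_{2j+2}-E_{2j}>4$. The lower bound in (4.6) implies this, applies to consecutive levels, and grows linearly for large $n$. By (4.7), its errors over the whole spectrum total less than $\hbar\omega/2$. For the first gap, Sun and Wang [12] proved the complementary fact that $L^2G_1$ increases with $L$.

## 5. Classical Average over a Phase Cell

Planck obtained the half-integer levels of the free oscillator by averaging the classical energy over each cell of action [13]. In our units, $2n-1=\int_{n-1}^n2s\,ds$. We show that for every bounded interval $I$,

$$E_n>\int_{n-1}^nB(s)\,ds. \qquad (5.1)$$

Suppose first that $0\in\bar I$. By (3.2), $E_n>B(n)-1$. By (3.3), $B(s)\le B(n)-2(n-s)$ for $s\le n$. Integration gives (5.1).

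Otherwise we may take $I=(\alpha,\beta)$ with $\alpha>0$. For $E>0$, (2.6) and $p>k$ give

$$N(E)-N_c(E)<\frac1\pi\int_0^\infty(p-k)\,dx=\frac14.$$

Hence $E_n>B(s_0)$, where $s_0=n-\frac14$.

At energy $B(s)$ the classically allowed part of $I$ is $J=(\alpha,\alpha+\ell)$. Its length $\ell=\ell(s)$ is nondecreasing. On $J$ the function $k^2$ is positive, decreasing and concave, so

$$k(\alpha)\sqrt{1-(x-\alpha)/\ell}\le k(x)\le k(\alpha).$$

This and the Cauchy–Schwarz inequality give $\ell^2\le\int_Jk\int_Jk^{-1}\le2\ell^2$. By (1.2) and (3.3), the product of the integrals equals $2\pi^2s/B'(s)$. Therefore

$$\pi^2s/\ell(s)^2\le B'(s)\le2\pi^2s/\ell(s)^2. \qquad (5.2)$$

Put $C=\pi^2/\ell(s_0)^2$. On $(s_0,n)$ we have $B'\le2Cn$. On $(n-1,s_0)$ we have $B'\ge Cs\ge Cn(s-n+1)$. Thus

$$\int_{n-1}^nB\,ds-B(s_0)=\int_{s_0}^n(n-s)B'\,ds-\int_{n-1}^{s_0}(s-n+1)B'\,ds\le Cn\left(\frac1{16}-\frac9{64}\right)<0.$$

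This completes (5.1).

Let $\Phi\ge0$ be convex and nonincreasing on $\mathbb R$. By (5.1) and Jensen's inequality, $\Phi(E_n)\le\int_{n-1}^n\Phi(B(s))\,ds$. Since $2\pi N_c(E)$ is the phase space area below energy $E$, summation gives

$$\sum_n\Phi(E_n)\le\frac1{2\pi}\iint_{\Omega\times\mathbb R}\Phi(\xi^2+x^2)\,dx\,d\xi \qquad (5.3)$$

for $\Omega=I$.

Now let $\Omega\subset\mathbb R$ be any open set, with its Dirichlet levels. The set $\Omega\cap(-R,R)$ is a disjoint union of bounded intervals, so (5.3) holds for it by addition. As $R\to\infty$ its levels converge to those of $\Omega$, by the min–max principle on the form core $C_c^\infty(\Omega)$. Fatou's lemma gives (5.3) for $\Omega$. We have proved:

**Result 3.** *Inequality (5.1) holds on every bounded interval, and (5.3) holds on every open $\Omega\subset\mathbb R$. In particular, for $\gamma\ge1$ and all real $\Lambda$,*

$$\sum_n(\Lambda-E_n)_+^\gamma\le\frac1{2\pi}\iint_{\Omega\times\mathbb R}(\Lambda-\xi^2-x^2)_+^\gamma\,dx\,d\xi. \qquad (5.4)$$

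Both the constant and the range of $\gamma$ are optimal. For $\Omega=\mathbb R$ and $\Lambda=2$, the two sides are $1$ and $2^\gamma/(\gamma+1)$. They agree at $\gamma=1$, and the inequality fails for $0<\gamma<1$.

The two extreme cases of (5.4) are known. With walls and no spring it is the Berezin–Li–Yau inequality [14]. With a spring and no walls it is due to de la Bretèche and Laptev [15], and its failure for $\gamma<1$ to Helffer and Robert [16]. With both present, the sharp general theorem of Read and Schulz [17] gives the case $\gamma=1$ with an extra factor $2/\sqrt3$. That factor is necessary for general potentials, and Result 3 removes it for the confined oscillator.

The bound extends to cylinders by the separation argument of Laptev [15]. Let $\Omega'\subset\mathbb R^D$ be bounded and open, and let $W$ be a bounded real potential on it, with Dirichlet levels $\lambda_j$. The levels for the potential $x^2+W(z)$ on $\Omega\times\Omega'$ are $E_n+\lambda_j$. Applying (5.4) for each $j$ gives

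$$\sum_{n,j}(\Lambda-E_n-\lambda_j)_+^\gamma\le c_\gamma\int_\Omega\sum_j(\Lambda-x^2-\lambda_j)_+^{\gamma+1/2}dx,\qquad c_\gamma=\frac1{2\pi}\int_{\mathbb R}(1-\xi^2)_+^\gamma d\xi.$$

The Laptev–Weidl theorem [18] states that, for $\nu\ge\frac32$ and $0\le U\in L^{\nu+D/2}(\mathbb R^D)$,

$$\operatorname{Tr}(-\nabla^2-U)_-^\nu\le(2\pi)^{-D}\iint(U(z)-|\eta|^2)_+^\nu\,dz\,d\eta.$$

Take $\nu=\gamma+\frac12$ and $U=(\Lambda-x^2-W)_+\mathbf 1_{\Omega'}$. By min–max, the trace bounds the sum over $j$. So (5.4) holds on $\Omega\times\Omega'$ for all $\gamma\ge1$, with the corresponding phase space integral on the right.

## 6. Conclusion

The pair (2.5) leads to the single law (1.4). In ordinary units, the $n$th level lies below the classical energy of action $2\pi\hbar n$ by less than $\hbar\omega/2$. The three energies considered in [1] are limits of this law.

- **Square well.** By (1.2), $0\le B(n)-(n\pi/2L)^2\le L^2$. As $\omega\to0$ at fixed $a$, the level therefore tends to $\hbar^2\pi^2n^2/(8ma^2)$.
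- **Quantum oscillator.** As $a\to\infty$, the level tends to $(n-\frac12)\hbar\omega$.
- **Classical oscillator.** As $\hbar\to0$ with $n\hbar$ fixed, the level tends to the classical energy of that action. For $n\hbar=\frac12m\omega a^2$ this is $\frac12m\omega^2a^2$.

The inconsistencies asserted in [1] thus do not occur. The half-integer formula belongs to $L\to\infty$, while removing the spring sends $L\to0$. The classical limit keeps the action fixed, not the quantum number.

These limits are familiar one at a time. Results 1–3 control the whole passage between them, for every level, by monotonicity and by inequalities with sharp constants. We have not treated the inverse-square term of [7], or containers in higher dimensions other than cylinders.

---

[1] M. Ahmad and M. O. G. Talukder. Reciprocal Symmetry and Unified Classico-Quantum Oscillator and Consistency between a Particle in a Potential Well and a Harmonic Oscillator. arXiv (May 2007).

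[2] H. E. Montgomery Jr., G. Campoy and N. Aquino. Exact solutions for the D-dimensional spherical isotropic confined harmonic oscillator. arXiv:0803.4029.

[3] R. Vawter. Effects of finite boundaries on a one-dimensional harmonic oscillator. Phys. Rev. 174 (1968), 749.

[4] Y. Avishai and G. Montambaux. Semiclassical analysis of edge state energies in the integer quantum Hall effect. arXiv:0806.2983.

[5] O. Gannot. Effects of confinement for single-well potentials. arXiv:1410.0068.

[6] R. Vanlaere. Spectral asymptotics for a class of singular Sturm–Liouville operators with applications to magnetic Laplacian and a-zeros of Kummer functions. arXiv:2511.20025.

[7] B. Helffer, A. Kachmar and F. Nicoleau. Spectral asymptotics of a singular harmonic oscillator with Aharonov–Bohm flux. arXiv:2609.28076.

[8] L. Durand. Nicholson-type integrals for products of Gegenbauer functions and related topics. In Theory and Application of Special Functions, Academic Press (1975), 353.

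[9] Á. Elbert and M. E. Muldoon. Inequalities and monotonicity properties for zeros of Hermite functions. Proc. Roy. Soc. Edinburgh A 129 (1999), 57.

[10] W. E. Milne. The numerical determination of characteristic numbers. Phys. Rev. 35 (1930), 863.

[11] S. Karlin and A. Novikoff. Generalized convex inequalities. Pacific J. Math. 13 (1963), 1251.

[12] J. Sun and K. Wang. Sharp fundamental gap estimate on convex domains in Gaussian spaces. arXiv:2509.14743.

[13] M. Planck. Über die Begründung des Gesetzes der schwarzen Strahlung. Ann. Phys. 37 (1912), 642.

[14] F. A. Berezin, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1134; P. Li and S.-T. Yau, Comm. Math. Phys. 88 (1983), 309.

[15] R. de la Bretèche, Ann. Inst. H. Poincaré Phys. Théor. 70 (1999), 369; A. Laptev, On the Lieb–Thirring conjecture for a class of potentials, Oper. Theory Adv. Appl. 110 (1999), 227.

[16] B. Helffer and D. Robert. Ann. Inst. H. Poincaré Phys. Théor. 53 (1990), 139.

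[17] L. Read and M. R. Schulz. The sharp one-dimensional Lieb–Thirring inequality for the sum of eigenvalues. arXiv:2609.10478.

[18] A. Laptev and T. Weidl. Sharp Lieb–Thirring inequalities in high dimensions. Acta Math. 184 (2000), 87.
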